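\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{cla}[thm]{Claim}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Sph{\mathbb{S}^{d-1}}
\def\Ha{\mathcal{H}^{d-1}}
\def\PW{\mathcal{PW}}
\def\W{\mathbf{W}}
\def\D{\mathbf{D}}
\def\Z{\mathbf{Z}}
\def\n{\mathbf{n}}
\def\M{\mathcal{M}}
\def\Sh{\mathcal{S}}
\def\eps{\varepsilon}
\def\diam{\operatorname{diam}}
\def\dist{\operatorname{dist}}
\def\sgn{\operatorname{sgn}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title[The critical density for mobile sampling]{The critical surface density for mobile sampling with an arbitrary convex spectrum}
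\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every convex body $K\subset\R^d$, symmetric or not, we determine the least surface density above which mobile sampling with spectrum $K$ is guaranteed. It is the largest first intrinsic volume of a zonoid contained in $K$. The sampling inequality is proved for general measures, under a growth condition at a single scale, and with an explicit constant.
\end{abstract}

\maketitle

\section{Introduction}

How densely must a band-limited function be observed if it is to be recovered stably? On the line the answer is due to Beurling \cite{Beu} and Kahane \cite{Kah}: when the spectrum is an interval, a uniformly discrete set is sampling as soon as its lower uniform density exceeds the length of the interval, and no smaller number has this property. In $\R^d$, $d\geq2$, a band-limited function can vanish on a hypersurface, so no number of points per unit volume is enough. The quantity that can guarantee recovery is surface area per unit volume.

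Throughout, $d\geq 2$ and $K\subset\R^d$ is a convex body, that is, a compact convex set with non-empty interior. We write $\PW_\infty(K)$ for the space of bounded continuous functions whose distributional Fourier transform\footnote{Our convention is $\widehat f(\xi)=\int f(x)e^{-2\pi i x\cdot\xi}\,dm_d(x)$, where $m_d$ is Lebesgue measure.} is supported in $K$, and $\PW_p(K)=\PW_\infty(K)\cap L^p(\R^d)$ for $0<p<\infty$. For $p\geq1$ this is the usual Paley--Wiener space.

\subsection{The mobile sampling problem}
A set $\Gamma\subset\R^d$ is a \emph{set of mobile sampling} for $\PW_p(K)$ if, for some constant $C$,
\begin{equation}\label{mobile}
\|f\|_{L^p(\R^d)}\leq C\|f\|_{L^p(\Gamma,\Ha)}\quad\text{for all }f\in\PW_p(K),
\end{equation}
where $\Ha$ is Hausdorff measure. The problem of describing such sets comes from the work of Unnikrishnan and Vetterli \cite{UV1,UV2}. Precise results are known for special families such as parallel lines and spirals; see \cite{GRUV,JNR,RUZ}.

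Jaye and Mitkovski \cite{JM} found a sufficient condition that involves only density. If $K$ is origin symmetric, then a suitably regular set is a set of mobile sampling once its lower surface density exceeds $\frac{3d^2}{2d+4}\frac{\omega_d}{\omega_{d-1}}\W(K)$. Here $\W(K)$ is the mean width and $\omega_k$ is the volume of the unit ball of $\R^k$. Jaye, Mitkovski and Vempati \cite{JMV} lowered the threshold to
\begin{equation}\label{JMVbound}
A_d\W(K),\qquad A_d=\frac{d\,\omega_d}{2\,\omega_{d-1}},
\end{equation}
which is the best previous result known to us. The bound \eqref{JMVbound} is optimal for cubes, for balls, and for planar bodies invariant under rotation by $\pi/2$ \cite{JM,JMV}, and it is suggested in \cite{JMV} that it may be optimal for a larger class. Both papers rely on a compactness argument, which gives no estimate for the constant in \eqref{mobile}.

We find the optimal threshold for every convex body. It is the supremum $\Z(K)$ of the total length of finitely many segments whose Minkowski sum fits inside $K$ (Theorem \ref{mainthm}). This number equals \eqref{JMVbound} precisely when $K$ is a zonoid. In all other cases it is smaller, and the ratio can be of order $\sqrt d$ even for symmetric bodies. Our proof does not use compactness. It gives an explicit sampling inequality for measures, including discrete ones, that are controlled at just one small scale (Theorem \ref{quantthm}).

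\section{Main results}

All balls are open, and all measures are non-negative locally finite Borel measures.

\subsection{Surface density and regular sets}
We use the definitions of \cite{JM}. The lower surface density of $\Gamma$ is
\[
\D^-(\Gamma)=\liminf_{R\to\infty}\inf_{x\in\R^d}\frac{\Ha(\Gamma\cap B(x,R))}{\omega_dR^d}.
\]
Given $\varphi:[0,1)\to[0,\infty)$ continuous at $0$, a closed set $\Gamma$ is \emph{$\varphi$-regular} if
\[
\Ha(\Gamma\cap B(x,r))\leq\varphi(r)\,\omega_{d-1}r^{d-1}\quad\text{for all }x\in\R^d,\ 0<r<1.
\]
Such a set can have positive measure only if $\varphi(0)\geq1$ \cite[Lemma 2.2]{JM}.

\subsection{Inscribed zonoids}
Let $h_K(\theta)=\max_{\xi\in K}\xi\cdot\theta$ be the support function of $K$. A \emph{zonotope} is a Minkowski sum of finitely many segments, and a \emph{zonoid} is a Hausdorff limit of zonotopes. Define
\[
\Z(K)=\sup\Bigl\{\sum_{j=1}^n|v_j|\;:\;a+\sum_{j=1}^n\bigl[-\tfrac12v_j,\tfrac12v_j\bigr]\subset K\Bigr\},
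\]
the supremum being over all $n$ and all $a,v_1,\dots,v_n\in\R^d$. The inclusion here means that
\begin{equation}\label{inscribed}
a\cdot\theta+\frac12\sum_j|v_j\cdot\theta|\leq h_K(\theta)\quad\text{for all }\theta.
\end{equation}
The quantity \eqref{JMVbound} is the first intrinsic volume
\[
V_1(K)=\frac1{\omega_{d-1}}\int_{\Sph}h_K\,d\Ha=A_d\W(K).
\]
It is continuous, strictly increasing and additive under Minkowski sums, and it assigns to a segment its length. So $\Z(K)$ is the maximum of $V_1$ over the zonoids contained in $K$, and
\begin{equation}\label{compare}
\W(K)\leq\diam K\leq\Z(K)\leq A_d\W(K),
\end{equation}
with equality on the right if and only if $K$ is a zonoid.

\begin{thm}\label{mainthm}
Let $K\subset\R^d$ be a convex body.
\begin{enumerate}
\item[(a)] If $\Gamma$ is $\varphi$-regular and
\[
\D^-(\Gamma)>\varphi(0)\,\Z(K),
\]
then \eqref{mobile} holds for every $0<p\leq\infty$.
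\item[(b)] For every $M\geq1$ and $D<M\,\Z(K)$ there are a function $\varphi$ with $\varphi(0)=M$ and a $\varphi$-regular set $\Gamma$ with $\D^-(\Gamma)>D$ such that \eqref{mobile} fails for every $0<p\leq\infty$.
\end{enumerate}
\end{thm}

Part (a) is a consequence of the following quantitative theorem.

\begin{thm}\label{quantthm}
For every convex body $K\subset\R^d$ there are $C_0,\rho_0>0$ with the following property. Let $0<\rho<\rho_0$ and $R\geq1$, and let $\mu$ be a measure such that, for all $x\in\R^d$,
\begin{align}
\mu(B(x,\rho))&\leq\omega_{d-1}\rho^{d-1},\label{upper}\\
\mu(B(x,R))&\geq\Bigl(\Z(K)+C_0\,\rho\log^3\frac1\rho\Bigr)\omega_dR^d.\label{lower}
\end{align}
Then for $0<p\leq\infty$ and $f\in\PW_p(K)$,
\begin{equation}\label{explicit}
\|f\|_{L^p(\R^d)}\leq C_{d,p}\,\rho^{-C_0(R+1/p)}\,\|f\|_{L^p(\mu)}.
\end{equation}
\end{thm}

The proof also gives a bound for nodal sets that holds at every radius, with no error term.

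\begin{thm}\label{nodalthm}
If $f\in\PW_\infty(K)$ is not identically zero, then for every $R>0$,
\[
\inf_{x\in\R^d}\Ha(\{f=0\}\cap B(x,R))\leq\Z(K)\,\omega_dR^d.
\]
\end{thm}

Some comments on these statements follow.

\begin{enumerate}
\item The threshold \eqref{JMVbound} is optimal exactly for zonoids. Every symmetric planar body is a zonoid, whereas for $d\geq3$ the zonoids are nowhere dense among symmetric bodies \cite[Section 3.5]{Sch}.
\item We show in Section \ref{examples} that $\Z(K)=\diam K$ for every simplex, and that $\Z(K)=2\sqrt2$ for the unit ball of $\ell^d_1$, for which \eqref{JMVbound} tends to infinity with $d$. We also give symmetric bodies with $\Z(K)\leq C\,\W(K)$, where $C$ is absolute. For these the entire factor $A_d\asymp\sqrt d$ disappears.
\item If $K=-K$, one may take $a=0$ in \eqref{inscribed}. Then $\Z(K)$ is twice the $1$-summing norm of the identity map from $(\R^d,\|\cdot\|_K)$ to Euclidean space.
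\item Theorem \ref{quantthm} assumes nothing at scales below $\rho$, so it applies to point sets and curves as well as to surfaces. Moreover, \eqref{upper} can always be arranged by weighting. For any measure $\mu$, put
\[
\Theta(y)=\max\Bigl(1,\ \sup_{x\in B(y,\rho)}\frac{\mu(B(x,\rho))}{\omega_{d-1}\rho^{d-1}}\Bigr).
\]
Then $\Theta^{-1}\mu\leq\mu$ satisfies \eqref{upper}, and \eqref{explicit} holds for $\mu$ whenever $\Theta^{-1}\mu$ satisfies \eqref{lower}. In this form no regularity is required, and the global factor $\varphi(0)$ is replaced by a local one.
\item The constant in \eqref{explicit} has the same form as in Kovrijkine's version \cite{Kov} of the Logvinenko--Sereda theorem. For $p=\infty$ it is optimal up to the value of $C_0$ (Section \ref{constsec}). We do not claim that the margin $\rho\log^3(1/\rho)$ in \eqref{lower} is optimal. For a non-convex spectrum the sufficient conditions apply to the convex hull, and we make no claim of sharpness there either.
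\end{enumerate}

The proof of Theorem \ref{quantthm} has an analytic part and a geometric part. As in \cite{Ro,JM,JMV}, the analytic part counts zeros along lines, but we do not average over the direction of the line. We keep one inequality for each direction, and read the whole family as saying that a zonoid lies in $K$. For a smooth surface this is the associated zonoid of stochastic geometry \cite[Chapter 4]{SW}. Its centre is an average of $\nabla\arg f$, a local analogue of the mean motion of an almost periodic function \cite{JT}. We can work at the fixed scale $R$ because we place ourselves where a local mean of $\log|f|$ is almost maximal. The geometric part shows that near most points where $f$ is very small, $f$ is small on an almost flat disc.

\section{Proof of the sampling theorems}

Multiplication of $f$ by a character translates the spectrum and does not change $|f|$. We may therefore assume that
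\begin{equation}\label{normal}
B(0,1/\sigma)\subset K\subset B(0,\sigma)
\end{equation}
for some $\sigma\geq1$. Unless otherwise stated, the constants $C,c,C_j>0$ depend only on $d$ and $\sigma$. We always take $R\geq1$, take $\rho$ small in terms of $d$ and $\sigma$, and write $L=\log(1/\rho)$.

Recall that $f\in\PW_\infty(K)$ extends to an entire function with
\begin{equation}\label{growth}
|f(x-iy)|\leq\|f\|_\infty e^{2\pi h_K(y)}\quad(x,y\in\R^d),
\end{equation}
and satisfies Bernstein's inequality $\|\partial_\theta^kf\|_\infty\leq(2\pi\sigma)^k\|f\|_\infty$ for $\theta\in\Sph$.

Fix a smooth probability density $\phi$ with compact support in $B(0,1)$, and put
\[
w=\frac{1}{R^d}\,\phi\Bigl(\frac{\cdot}{R}\Bigr)*\frac{\mathbf 1_{B(0,R)}}{\omega_dR^d}.
\]
This is a probability density supported in $B(0,2R)$. It satisfies $|\nabla^kw|\leq CR^{-d-k}$ for $0\leq k\leq3$, and for every measure $\mu$,
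\begin{equation}\label{wlower}
\int w\,d\mu\geq\inf_{x}\frac{\mu(B(x,R))}{\omega_dR^d}.
\end{equation}

\subsection{The main propositions}
Let $\Pi_\theta$ be the orthogonal projection onto $\theta^\perp$. Given $f$ and $\eps>0$, we measure the set where $f$ is small near a point $y$ by its normalized shadows
\[
\Sh_\theta(y)=\frac{m_{d-1}\bigl(\Pi_\theta\bigl(B(y,\rho-\rho^2)\cap\{|f|\leq\rho\eps\}\bigr)\bigr)}{\omega_{d-1}\rho^{d-1}}\in[0,1],\qquad\theta\in\Sph.
\]

\begin{prop}\label{dirprop}
There is a constant $C_1\geq1$ such that the following holds with $\eps=\rho^{C_1R}$. Let $f\in\PW_\infty(K)$ and $\|f\|_\infty=1$. After $f$ is replaced by a suitable translate, we have
\begin{equation}\label{smallset}
m_d(B(0,5R)\cap\{|f|<\eps\})\leq\rho^{d+4}R^d,
\end{equation}
and there is $a\in\R^d$ such that, for all $\theta\in\Sph$ and all $\mu$ satisfying \eqref{upper},
\begin{gather}
a\cdot\theta+\frac{1-2\rho}{2}\int\Sh_\theta\,w\,d\mu\leq h_K(\theta)+C\rho,\label{dirmu}\\
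a\cdot\theta+\frac12\int_{\theta^\perp}\sum_{t:\,f(x+t\theta)=0}w(x+t\theta)\,dm_{d-1}(x)\leq h_K(\theta)+C\rho.\label{dirzero}
\end{gather}
\end{prop}

\begin{prop}\label{flatprop}
Let $\eps=\rho^{C_1R}$. Suppose that $f\in\PW_\infty(K)$ satisfies $\|f\|_\infty=1$ and \eqref{smallset}, and that $\mu$ satisfies \eqref{upper}. Put
\[
Y=B(0,2R)\cap\{|f|\leq\rho\eps/4\}.
\]
There are Borel maps $u:Y\to\Sph$ and $b:Y\to[0,\infty)$ such that $\int_Yb\,d\mu\leq C\rho L^3R^d$ and
\begin{equation}\label{shadowlower}
\Sh_\theta(y)\geq|u(y)\cdot\theta|-C\rho-b(y)\quad\text{for all }y\in Y,\ \theta\in\Sph.
\end{equation}
\end{prop}

These are proved in Sections \ref{dirsec} and \ref{flatsec}. The next lemma converts directional bounds into a bound by $\Z(K)$.

\begin{lem}\label{zonlem}
Let $\nu$ be a finite measure on $\Sph$, $a\in\R^d$ and $\eta\geq0$. If
\[
a\cdot\theta+\frac12\int|u\cdot\theta|\,d\nu(u)\leq h_K(\theta)+\eta\quad\text{for all }\theta\in\Sph,
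\]
then $\nu(\Sph)\leq(1+\sigma\eta)\Z(K)$.
\end{lem}

\begin{proof}
By \eqref{normal}, $h_K+\eta\leq(1+\sigma\eta)h_K$ on $\Sph$. If $\nu=\sum_j c_j\delta_{u_j}$ is finitely supported, then \eqref{inscribed} holds for the body $(1+\sigma\eta)K$ with $v_j=c_ju_j$, and the result follows. A general $\nu$ can be made finitely supported by moving each point a distance at most $\delta$. This increases $\eta$ by at most $\delta\,\nu(\Sph)$, and we let $\delta\to0$.
\end{proof}

\subsection{The proof of Theorem \ref{quantthm}}
Let $f\in\PW_\infty(K)$ with $\|f\|_\infty=1$. The hypotheses on $\mu$ are translation invariant, so we may translate $f$ and $\mu$ together and assume the conclusions of Proposition \ref{dirprop}. Let $\nu$ be the image of $w\,d\mu|_Y$ under the map $u$ of Proposition \ref{flatprop}, and let $m=\int_Yw\,d\mu$ be its mass. By \eqref{dirmu} and \eqref{shadowlower}, Lemma \ref{zonlem} applies with $\eta=C\rho m+C\rho L^3$. Thus $m\leq\Z(K)+C\rho m+C\rho L^3$, and since $\rho$ is small,
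\[
\int_{\{|f|\leq\rho\eps/4\}}w\,d\mu=m\leq\Z(K)+C\rho L^3.
\]

We apply this to the body $K'=(1+\sigma\rho)K\supset K+B(0,\rho)$. It satisfies \eqref{normal} with $2\sigma$ in place of $\sigma$, and $\Z(K')\leq\Z(K)+C\rho$. Let $\eps$ now be the number corresponding to $2\sigma$. If $C_0$ is large, \eqref{lower} and \eqref{wlower} show that the complement of the sublevel set has $w\,d\mu$-measure at least $\rho$. As $w\leq1/\omega_d$, we obtain
\begin{equation}\label{large}
\mu\bigl(\{|F|>\tfrac14\rho\eps\|F\|_\infty\}\bigr)\geq\omega_d\,\rho\quad\text{for every non-zero }F\in\PW_\infty(K').
\end{equation}
This proves \eqref{explicit} for $p=\infty$.

For $p<\infty$ we localize in the usual way, as in \cite{OU,JM}. Fix a Schwartz function $h$ with $h(0)=1$ and spectrum in $B(0,1)$. If $f\in\PW_p(K)$ and $x\in\R^d$, then $F(y)=f(y)h(\rho(y-x))$ belongs to $\PW_\infty(K')$, so \eqref{large} gives
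\[
|f(x)|^p\leq\|F\|_\infty^p\leq\Bigl(\frac4{\rho\eps}\Bigr)^p\frac1{\omega_d\rho}\int|f(y)|^p|h(\rho(y-x))|^p\,d\mu(y).
\]
Integrating in $x$, we find
\[
\|f\|_{L^p(\R^d)}\leq4\,\omega_d^{-1/p}\|h\|_{L^p(\R^d)}\,\rho^{-C_1R-1-(d+1)/p}\,\|f\|_{L^p(\mu)},
\]
which implies \eqref{explicit}.\qed

\subsection{The proofs of Theorems \ref{mainthm}(a) and \ref{nodalthm}}

\begin{proof}[Proof of Theorem \ref{mainthm}(a)]
Choose $M>\varphi(0)$ with $\D^-(\Gamma)>M\Z(K)$. Then choose $\rho<\rho_0$ so small that $\varphi(\rho)\leq M$ and $\D^-(\Gamma)>M(\Z(K)+C_0\rho L^3)$. The measure $M^{-1}\Ha|_\Gamma$ satisfies \eqref{upper}, and it satisfies \eqref{lower} for large $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nodalthm}]
By scaling we may assume that $R=1$ and $\|f\|_\infty=1$. The real analytic set $\{f=0\}$ is countably $(d-1)$-rectifiable and has locally finite $\Ha$ measure \cite[3.4.8]{F}. Let $\n$ be a Borel choice of unit normal, defined almost everywhere on it. By the area formula for $\Pi_\theta$, the integral in \eqref{dirzero} equals $\int_{\{f=0\}}|\n\cdot\theta|\,w\,d\Ha$. Lemma \ref{zonlem} therefore gives $\int_{\{f=0\}}w\,d\Ha\leq\Z(K)+C\rho$ for a translate of $f$. Now use \eqref{wlower} and let $\rho\to0$.
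\end{proof}

\section{The proof of the directional estimate}\label{dirsec}

\subsection{Functions of one variable}
Write $J=[-3R,3R]$. We need a standard factorization, whose proof is recalled in the appendix.

\begin{lem}\label{factor}
Let $g$ be entire with $|g(\zeta)|\leq e^{2\pi\sigma|\Im\zeta|}$, and suppose that $\max_J|g|\geq e^{-N}$, where $N\geq R$. There are zeros $z_1,\dots,z_n$ of $g$, with $n\leq CN$, and a function $H$ holomorphic near $\{|\zeta|\leq4R\}$, such that on this disc
\[
g(\zeta)=e^{H(\zeta)}\prod_{j=1}^n\frac{\zeta-z_j}R,\qquad|\Re H|+R|H'|+R^2|H''|\leq CN.
\]
Moreover, $\int_J|g|^{-c/N}\,dt\leq CR$.
\end{lem}

A real zero of $g$ contributes $\pi$ to the rate at which the integral of $\log|g|$ grows as we leave the real axis. The next lemma says that a point where $|g|$ is very small contributes almost as much.

\begin{lem}\label{onedim}
Let $g$ and $N$ be as in Lemma \ref{factor}, and let $\eps>0$. Put
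\[
E=\{t\in J:|g(t)|<\eps\},\qquad\tau=m_1(E)/R,\qquad s=\rho R.
\]
There is a measure $\lambda$ on $E$, of mass at most $CN(1+\tau/\rho^2)$, with the following properties.
\begin{enumerate}
\item[(i)] If $t\in J$ and $g(t)=0$, then $\lambda(\{t\})\geq\pi$.
\item[(ii)] If $|t|\leq\frac52R$ and $|g(t)|\leq\rho\eps$, then $\lambda([t-\rho^2,t+\rho^2])\geq\pi(1-2\rho)$.
\item[(iii)] If $W\geq0$ is smooth and supported in $J$, and $|W^{(k)}|\leq R^{-k}$ for $0\leq k\leq3$, then
\[
\int_{J\setminus E}W\Im\frac{g'}g\,dt+\int W\,d\lambda\leq\frac1s\int W(t)\log\frac{|g(t-is)|}{|g(t)|}\,dt+CN\Bigl(\rho+\frac\tau{\rho^2}\Bigr).
\]
\end{enumerate}
\end{lem}

\begin{proof}
For $z\in\C$ define a measure of mass $\pi$ on $\R$ by
\[
d\vartheta_z(t)=\frac{|\Im z|}{|t-z|^2}\,dt\quad\text{if }z\notin\R,\qquad\vartheta_z=\pi\delta_z\quad\text{if }z\in\R.
\]
If $z$ is not an endpoint of an interval $I$, then $\vartheta_z(I)$ is the angle that $I$ subtends at $z$. Put $\ell=\rho^2R/N\leq\rho^2$ and
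\[
\lambda=\sum_{j=1}^n\vartheta_{z_j}|_E+\frac\pi\ell\,m_1|_E.
\]
The last term has mass $\pi N\tau/\rho^2$. The bound on the mass of $\lambda$ and property (i) follow.

\emph{Proof of (ii).} If $E$ contains $[t-\ell,t]$ or $[t,t+\ell]$, the last term of $\lambda$ suffices. Otherwise $t$ lies in an interval $I=(\alpha,\beta)\subset E\cap[t-\ell,t+\ell]$ with $|g(\alpha)|=|g(\beta)|=\eps$. Let $\gamma_j=\vartheta_{z_j}(I)$ and $\gamma=\sum_j\gamma_j$. We may assume that $\gamma<\pi$. Write $t=(1-q)\alpha+q\beta$. Projecting onto the bisector of the angle between $\alpha-z_j$ and $\beta-z_j$, we get
\begin{align*}
|t-z_j|&\geq\cos\frac{\gamma_j}2\,\bigl((1-q)|\alpha-z_j|+q|\beta-z_j|\bigr)\\
&\geq\Bigl(1-\frac{\gamma_j}\pi\Bigr)|\alpha-z_j|^{1-q}|\beta-z_j|^q.
\end{align*}
On $I$, the function $\Re H$ differs from its linear interpolant by at most $C\ell^2N/R^2\leq C\rho^4\leq\log2$. Multiplying these estimates gives
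\[
\rho\eps\geq|g(t)|\geq\frac12|g(\alpha)|^{1-q}|g(\beta)|^q\prod_j\Bigl(1-\frac{\gamma_j}\pi\Bigr)\geq\frac\eps2\Bigl(1-\frac\gamma\pi\Bigr).
\]
Hence $\lambda(I)\geq\gamma\geq\pi(1-2\rho)$.

\emph{Proof of (iii).} The last term of $\lambda$ is absorbed by the error term. We treat the factors of $g$ one at a time. By Taylor's formula,
\[
\frac1s\Re\bigl(H(t-is)-H(t)\bigr)=\Im H'(t)+O(\rho N/R)\quad\text{on }J,
\]
and $\int_EW|H'|\,dt\leq CN\tau$. So the contributions of $e^H$ to the two sides of (iii) differ by at most $CN(\rho+\tau)$.

Let $z=x+iy$ be one of the $z_j$. It contributes $I_1+I_2$ to the left side and $T$ to the right side, where
\begin{gather*}
I_1=\int_{J\setminus E}W(t)\frac y{|t-z|^2}\,dt,\qquad I_2=\int_EW\,d\vartheta_z,\\
T=\frac1s\int W(t)\log\frac{|t-is-z|}{|t-z|}\,dt.
\end{gather*}
Since $n\leq CN$, it is enough to show that
\begin{equation}\label{onezero}
T\geq I_1+I_2-C\rho-2\tau/\rho^2.
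\end{equation}
For $v\in\R$ put
\[
\Phi(v)=\int W\,d\vartheta_{x+iv}=\pi\int\widehat W(\xi)e^{2\pi ix\xi-2\pi|v\xi|}\,d\xi.
\]
Then $0\leq\Phi\leq\pi$. Since $|\widehat W(\xi)|\leq CR(1+R|\xi|)^{-3}$, the function $\Phi$ is $C/R$-Lipschitz, so $|\Phi-\Phi(y)|\leq C\rho$ on $[y,y+s]$. Also $\Phi(y)=|I_1|+I_2$; when $y=0$ this holds because the zeros of $g$ in $J$ belong to $E$. The logarithm in $T$ equals $\int_y^{y+s}\frac{v\,dv}{(t-x)^2+v^2}$ for $t\neq x$, and so
\[
T=\frac1s\int_y^{y+s}\sgn(v)\,\Phi(v)\,dv.
\]

If $y\geq-\rho s$, then $v$ is negative on at most a proportion $\rho$ of this interval. Thus $T\geq\Phi(y)-C\rho\geq I_1+I_2-C\rho$.

If $y<-\rho s$, then $I_1\leq0$, so $T\geq-\Phi(y)-C\rho=I_1-I_2-C\rho$. In this case $I_2\leq m_1(E)/|y|\leq\tau/\rho^2$, and \eqref{onezero} follows again.
\end{proof}

\subsection{The choice of the translate}
We begin the proof of Proposition \ref{dirprop}. Define
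\[
U(z)=\int_{\R^d}w(x)\log|f(x+z)|\,dm_d(x)\quad(z\in\C^d),\qquad U^*=\sup_{\R^d}U\leq0.
\]
Suppose that $|f(x_1)|\geq e^{-N}$ and $N\geq3R$. We apply Lemma \ref{factor}, with $3R$ in place of $R$, on each line through $x_1$. Polar coordinates then give
\begin{equation}\label{polar}
\int_{B(x_1,9R)}|f|^{-c/N}\,dm_d\leq CR^d.
\end{equation}
Taking $|f(x_1)|\geq1/e$ and $N=3R$, and using $\log(1/|f|)\leq(N/c)|f|^{-c/N}$, we see that $U^*\geq U(x_1)\geq-CR$. We translate $f$ so that
\[
U(0)\geq U^*-\rho^2.
\]
Then $|f|\geq e^{-CR}$ at some point of $B(0,2R)$, and a second use of \eqref{polar} yields
\begin{equation}\label{negmoment}
\int_{B(0,5R)}|f|^{-c/R}\,dm_d\leq CR^d.
\end{equation}
By Chebyshev's inequality, the left side of \eqref{smallset} is at most $C\rho^{cC_1}R^d$. We fix $C_1\geq1$ with $cC_1\geq d+5$, and \eqref{smallset} follows.

For $\theta\in\Sph$, the function $\zeta\mapsto U(-\zeta\theta)-2\pi h_K(\theta)\Im\zeta$ is subharmonic in $\C$. It is at most $U^*$ on the real axis, and by \eqref{growth} it is bounded above in the upper half-plane. By the Phragm\'en--Lindel\"of principle it is at most $U^*$ in that half-plane. With $s=\rho R$, we conclude that
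\begin{equation}\label{maxprinc}
\frac{U(-is\theta)-U(0)}s\leq2\pi h_K(\theta)+\rho\quad\text{for all }\theta\in\Sph.
\end{equation}

\subsection{Integration over parallel lines}
Set
\[
a=\frac1{2\pi}\int_{\{|f|\geq\eps\}}w\,\Im\frac{\nabla f}f\,dm_d.
\]
Fix $\theta\in\Sph$ and let $\Delta=\theta^\perp\cap B(0,3R)$. Note that $\Delta+J\theta\subset B(0,5R)$. For $x\in\Delta$ put
\[
g_x(t)=f(x+t\theta),\qquad N(x)=R+\log\frac1{\max_J|g_x|},
\]
and let $E_x$ and $\tau(x)\leq6$ be as in Lemma \ref{onedim}. Since $N(x)^2\leq CR\int_J|g_x|^{-c/R}\,dt$, the estimates \eqref{negmoment} and \eqref{smallset} give
\[
\int_\Delta N^2\,dm_{d-1}\leq CR^{d+1},\qquad\int_\Delta\tau^2\,dm_{d-1}\leq6\rho^6R^{d-1}.
\]
By the Cauchy--Schwarz inequality, the function $e(x)=R^{-d}N(x)(\rho+\tau(x)/\rho^2)$ satisfies
\begin{equation}\label{errors}
\int_\Delta e\,dm_{d-1}\leq C\rho.
\end{equation}

For almost every $x\in\Delta$ we have $N(x)<\infty$. Lemma \ref{onedim} then provides a measure $\lambda_x$, which we regard as a measure on the line $x+\R\theta$. Put
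\[
G(x)=\frac1s\int w(x+t\theta)\log\frac{|g_x(t-is)|}{|g_x(t)|}\,dt-\int_{J\setminus E_x}w(x+t\theta)\Im\frac{g_x'(t)}{g_x(t)}\,dt.
\]
Property (iii), with $W(t)=cR^dw(x+t\theta)$, says that
\begin{equation}\label{linebound}
\int w\,d\lambda_x\leq G(x)+Ce(x).
\end{equation}
On the other hand, \eqref{maxprinc} and the definition of $a$ give
\begin{equation}\label{Gbound}
\int_\Delta G\,dm_{d-1}\leq2\pi\bigl(h_K(\theta)-a\cdot\theta\bigr)+\rho.
\end{equation}
By (i), the left side of \eqref{linebound} is at least $\pi\sum_{g_x(t)=0}w(x+t\theta)$. Integration over $\Delta$ proves \eqref{dirzero}.

To prove \eqref{dirmu}, let $Y_x$ be the set of $y\in B(0,2R)$ for which the line $x+\R\theta$ meets $B(y,\rho-\rho^2)\cap\{|f|\leq\rho\eps\}$. It is empty for $x\in\theta^\perp\setminus\Delta$. By (ii), $\lambda_x(B(y,\rho))\geq\pi(1-2\rho)$ for $y\in Y_x$. Using Fubini's theorem, \eqref{upper} and the bound on $\nabla w$, we obtain
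\begin{align*}
\pi(1-2\rho)\int_{Y_x}w\,d\mu&\leq\int\Bigl(\int_{B(z,\rho)}w\,d\mu\Bigr)d\lambda_x(z)\\
&\leq\omega_{d-1}\rho^{d-1}\int\bigl(w+C\rho R^{-d-1}\bigr)\,d\lambda_x\\
&\leq\omega_{d-1}\rho^{d-1}\bigl(G(x)+Ce(x)\bigr).
\end{align*}
The last step uses \eqref{linebound} and the bound on the mass of $\lambda_x$. The set $\{(x,y):y\in Y_x\}$ is $\sigma$-compact, and
\[
\int_\Delta\int_{Y_x}w\,d\mu\,dm_{d-1}(x)=\omega_{d-1}\rho^{d-1}\int\Sh_\theta\,w\,d\mu.
\]
So \eqref{dirmu} follows from \eqref{errors} and \eqref{Gbound}. Proposition \ref{dirprop} is proved.\qed

\section{The proof of the flatness estimate}\label{flatsec}

To prove Proposition \ref{flatprop} we replace $f$ by a polynomial, and cut a level set of that polynomial into pieces on which the normal is nearly constant. Cutting a variety along tangency loci in this way is familiar from the polynomial method; see for instance \cite{Gu}. The cuts are controlled by Wongkew's theorem \cite{Wo}, which we use in the following form.

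\begin{fact}[{\cite{Wo}, \cite[Theorem 1.1]{BL}}]\label{tube}
Let $\Sigma\subset\R^d$ be the common zero set of finitely many real polynomials of degree at most $k$, and suppose that $\dim_\R\Sigma\leq d-2$. If $0<kr\leq T$, then
\[
m_d(\{x\in B(0,T):\dist(x,\Sigma)\leq r\})\leq C_d\,(kr/T)^2\,T^d.
\]
\end{fact}

We also use a consequence of \eqref{upper}. If $X$ is a Borel set and $0<r\leq\rho$, then integrating $\mu(X\cap B(x,r))$ in $x$ gives
\begin{equation}\label{mubyvol}
\mu(X)\leq C\rho^{d-1}r^{-d}\,m_d(X+B(0,r)).
\end{equation}

\subsection{An algebraic level set}
Let $P$ be the Taylor polynomial of $f$ at $0$ of order $n-1$. If $n=\lceil CRL\rceil$ with $C$ large enough, Bernstein's inequality gives
\[
|f-P|\leq\frac{(10\pi\sigma R)^n}{n!}\leq e^{-n}\leq\frac{\rho\eps}4\quad\text{on }B(0,5R).
\]
By Sard's theorem there is $\kappa\in(\frac12\rho\eps,\frac34\rho\eps)$ such that $0$ is a regular value of the real polynomial $Q=|P|^2-\kappa^2$ on $\R^d$. Let $\M=\{Q=0\}$, with unit normal $\n=\nabla Q/|\nabla Q|$. In $B(0,5R)$ we have $Q<0$ on $Y$, and $|f|\leq\rho\eps$ wherever $Q\leq0$.

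Let $X_0=\{y\in Y:B(y,\rho^2)\cap\M=\emptyset\}$. Then $Q<0$, and hence $|f|<\eps$, on $X_0+B(0,\rho^2)$. By \eqref{mubyvol} and \eqref{smallset},
\begin{equation}\label{X0}
\mu(X_0)\leq C\rho^3R^d.
\end{equation}
For $y\in Y\setminus X_0$, let $x(y)$ be the first point of a fixed dense sequence in $\M$ that lies in $B(y,\rho^2)$, and put $u(y)=\n(x(y))$. On $X_0$ let $u$ be constant.

\begin{cla}\label{flatclaim}
Let $\beta_0$ be a sufficiently small power of $\frac12$, depending only on $d$. For each power $\beta$ of $\frac12$ in $[\rho,\beta_0]$ there is a Borel set $X_\beta\subset Y$ such that $\mu(X_\beta)\leq C\beta^{-1}\rho L^2R^d$ and
\[
\Sh_\theta(y)\geq|u(y)\cdot\theta|-C_2\beta\quad\text{for all }y\in Y\setminus(X_0\cup X_\beta),\ \theta\in\Sph.
\]
\end{cla}

Assume the claim for the moment, with $C_2\geq1/\beta_0$, and put
\[
b=\mathbf 1_{X_0}+2C_2\sum_\beta\beta\,\mathbf 1_{X_\beta}.
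\]
The sum has at most $CL$ terms, so the claim and \eqref{X0} give $\int_Yb\,d\mu\leq C\rho L^3R^d$. If $y\in X_0\cup X_{\beta_0}$, then $b(y)\geq1$ and \eqref{shadowlower} is trivial. Otherwise take the least $\beta$ with $y\notin X_\beta$. Either $\beta<2\rho$, or $y\in X_{\beta/2}$ and so $b(y)\geq C_2\beta$. In both cases the claim gives \eqref{shadowlower}. Thus Proposition \ref{flatprop} follows from the claim.

\subsection{The proof of Claim \ref{flatclaim}}
Given an orthonormal basis $e_1,\dots,e_d$, consider the set
\[
\mathcal V=\{e_i-k\beta e_j:\ i\neq j,\ k\in\mathbb Z,\ |k|\leq1/\beta\},
\]
which has at most $C/\beta$ elements. Suppose that $\xi,\xi'$ are unit vectors such that $\xi\cdot v$ and $\xi'\cdot v$ are non-zero and of the same sign for each $v\in\mathcal V$. Then
\begin{equation}\label{cells}
|\xi-\xi'|\leq C\beta.
\end{equation}
Indeed, choose $j$ with $|\xi_j|$ maximal. Then $\xi_j$ and $\xi_j'$ have the same sign, and for $i\neq j$ the ratios $\xi_i/\xi_j$ and $\xi'_i/\xi'_j$ lie between the same two consecutive multiples of $\beta$.

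For $v\in\mathcal V$ let $\Sigma_v=\{Q=0,\ v\cdot\nabla Q=0\}$. A fixed point of $\M$ belongs to some $\Sigma_v$ only for a null set of bases. By Fubini's theorem we can therefore choose the basis so that $\Ha(\Sigma_v)=0$ for all $v\in\mathcal V$. The algebraic sets $\Sigma_v$ then have dimension at most $d-2$. Put
\[
X_\beta=\Bigl\{y\in Y:\dist\Bigl(y,\bigcup_{v\in\mathcal V}\Sigma_v\Bigr)\leq3\rho\Bigr\}.
\]
Fact \ref{tube}, with $k=2n$, $r=4\rho$ and $T=3R$, gives
\[
m_d(X_\beta+B(0,\rho))\leq C\beta^{-1}(\rho L)^2R^d.
\]
The required bound for $\mu(X_\beta)$ follows from \eqref{mubyvol}.

Now let $y\in Y\setminus(X_0\cup X_\beta)$, and write $x=x(y)$ and $u=u(y)$. The component $\M'$ of $\M\cap B(x,2\rho)$ containing $x$ meets no $\Sigma_v$. By \eqref{cells}, $|\n-u|\leq C\beta$ on $\M'$. Consequently $\M'$ contains a graph
\[
\{x+\xi+\psi(\xi)u:\ \xi\in u^\perp,\ |\xi|<\rho\},\qquad\psi\text{ continuous},\quad|\psi(\xi)|\leq C\beta|\xi|.
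\]
To see this, lift the segment $[0,\xi]$ to $\M'$ by solving
\[
q'(t)=-\frac{\xi\cdot\nabla Q}{u\cdot\nabla Q}\bigl(x+t\xi+q(t)u\bigr),\qquad q(0)=0.
\]
The lifted curve stays in $\M'$ and has $|q'|\leq C\beta|\xi|$, so it cannot leave $B(x,\frac32\rho)$ before time $1$. The solution therefore exists on $[0,1]$ and depends continuously on $\xi$, and we set $\psi(\xi)=q(1)$.

Since $\beta\geq\rho$, we can choose $r=(1-C\beta)\rho$ so that the part $\mathcal G$ of this graph over $\{|\xi|\leq r\}$ lies in $B(x,\rho-2\rho^2)\subset B(y,\rho-\rho^2)$. Also $|f|\leq\rho\eps$ on $\mathcal G$. It remains to estimate the measure of $\Pi_\theta(\mathcal G-x)$ from below, and we may assume that $u\cdot\theta\neq0$.

The restriction $\Pi$ of $\Pi_\theta$ to $u^\perp$ maps $\{|\xi|\leq r\}$ bijectively onto an ellipsoid $\mathcal E\subset\theta^\perp\cap B(0,\rho)$ of measure $|u\cdot\theta|\,\omega_{d-1}r^{d-1}$. If $z\in\mathcal E$ is at distance more than $C\beta\rho$ from the relative boundary of $\mathcal E$, then
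\[
z'\mapsto z-\psi(\Pi^{-1}z')\,\Pi_\theta u
\]
maps $\mathcal E$ into itself. By Brouwer's theorem it has a fixed point, which means that $z\in\Pi_\theta(\mathcal G-x)$. As $\mathcal E$ is convex, its remaining points have measure at most $C\beta\rho^{d-1}$. Hence
\[
m_{d-1}(\Pi_\theta\mathcal G)\geq\bigl(|u\cdot\theta|-C_2\beta\bigr)\,\omega_{d-1}\rho^{d-1},
\]
and the claim is proved.\qed

\section{Examples}\label{examples}

\subsection{The proof of Theorem \ref{mainthm}(b)}
We start from a product of cosines, as in \cite[Section 4]{JMV}, and then thicken its zero set to gain the factor $M$.

Choose $0<M'<M$ and a zonotope $a+\sum_j[-\frac12v_j,\frac12v_j]$ in the interior of $K$ with $M'\sum_j|v_j|>D$. After merging parallel segments, we may assume that the $v_j$ are non-zero and pairwise non-parallel. The function
\[
F(x)=e^{2\pi ia\cdot x}\prod_j\cos(\pi v_j\cdot x)
\]
has its spectrum in this zonotope. It vanishes on the families of hyperplanes $\{v_j\cdot x\in\frac12+\mathbb Z\}$, and the $j$-th family has uniform surface density $|v_j|$.

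Tile each hyperplane by $(d-1)$-dimensional cubes of side $\delta$. Discard those within distance $\delta$ of a hyperplane of another family, and shrink the others about their centres by the factor $1-\delta$. The density lost is $O(\delta)$, with a constant depending on the $v_j$. For small $\delta$ we obtain congruent closed cubes $Q_1,Q_2,\ldots\subset\{F=0\}$, at mutual distances at least $4r_0$ for some $r_0\in(0,1)$, with $M'\D^-(\bigcup_iQ_i)>D$.

Let $T_i$ be a rectangular box with base $Q_i$ and height $t_i\leq r_0$, where $t_i\to0$ and $t_i$ is a rational multiple of the side of $Q_i$. By Fubini's theorem, the measure $\lambda_i=(M'/t_i)\,m_d|_{T_i}$ satisfies $\lambda_i(B(x,r))\leq M'\omega_{d-1}r^{d-1}$ for all $x$ and $r$. Divide $T_i$ into $d$-dimensional cubes of side $\ell_i$. At the centre of each, place a closed flat $(d-1)$-dimensional disc of area $M'\ell_i^d/t_i$, and let $\Gamma_i$ be the union of these discs. If $\ell_i/t_i$ is small enough, the discs have radius less than $\ell_i/8$, and
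\begin{equation}\label{dust}
\Ha(\Gamma_i\cap B(x,r))\leq M\omega_{d-1}r^{d-1}\quad\text{for all }x\text{ and }r.
\end{equation}
Indeed, a ball of radius $r\leq\ell_i/4$ meets at most one disc. For larger $r$ we bound the left side by $\lambda_i(B(x,r+\sqrt d\,\ell_i))$. Fix $\Lambda$ with $M'(1+\sqrt d/\Lambda)^{d-1}\leq M$. Then \eqref{dust} follows for $r\geq\Lambda\ell_i$. For $\ell_i/4<r<\Lambda\ell_i$ the bound is at most $C_dMr^d/t_i\leq C_dM\Lambda(\ell_i/t_i)r^{d-1}$, which suffices when $\ell_i/t_i$ is small.

The set $\Gamma=\bigcup_i\Gamma_i$ is closed, and a ball of radius at most $r_0$ meets at most one $\Gamma_i$. So $\Gamma$ is $\varphi$-regular, with $\varphi=M$ on $[0,r_0]$ and $\varphi$ a large constant on $(r_0,1)$. Since $\Ha(\Gamma_i)=M'\Ha(Q_i)$, we have $\D^-(\Gamma)>D$.

As $F$ is Lipschitz and $t_i\to0$, the function $F$ tends to $0$ at infinity along $\Gamma$. As $F$ is almost periodic and $F(0)=1$, there are points $x_k\to\infty$ with $|F(x_k)|\geq\frac12$. Take a Schwartz function $h$ with $h(0)=1$ whose spectrum is so close to $0$ that $f_k=F\,h(\cdot-x_k)$ has spectrum in $K$. The $f_k$ are uniformly Lipschitz and $|f_k(x_k)|\geq\frac12$, so $\inf_k\|f_k\|_{L^p(\R^d)}>0$. On the other hand,
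\[
\sup_\Gamma|F|\,|h(\cdot-x_k)|^{1/2}\to0,
\]
while regularity shows that $|h(\cdot-x_k)|^{1/2}$ is bounded in $L^p(\Gamma,\Ha)$ uniformly in $k$. Thus $\|f_k\|_{L^p(\Gamma,\Ha)}\to0$ for every $0<p\leq\infty$, and \eqref{mobile} fails.\qed

\subsection{Some values of the threshold}
Let $a,v_j$ satisfy \eqref{inscribed}. Adding the inequalities for $\theta$ and $-\theta$ gives
\begin{equation}\label{width}
\sum_j|v_j\cdot\theta|\leq h_K(\theta)+h_K(-\theta)\quad\text{for all }\theta\in\R^d.
\end{equation}
The constants in this subsection are absolute.

\emph{Simplices.} Let $K$ be a simplex with vertices $p_0,\dots,p_d$ and barycentric coordinates $\alpha_0,\dots,\alpha_d$, and let $\alpha_i'$ be the linear part of $\alpha_i$. Every vector satisfies $v=\sum_i\alpha_i'(v)p_i$ and $\sum_i\alpha_i'(v)=0$, so $|v|\leq\frac12\diam K\sum_i|\alpha_i'(v)|$. Since $\alpha_i\geq0$ on the zonotope, $\frac12\sum_j|\alpha_i'(v_j)|\leq\alpha_i(a)$. Summing over $i$ gives $\sum_j|v_j|\leq\diam K$. Hence
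\[
\Z(K)=\diam K.
\]

\emph{The cross-polytope.} Let $K=\{\|\xi\|_1\leq1\}$, and let $\theta$ be uniformly distributed in $\{-1,1\}^d$. Szarek's form of Khinchin's inequality \cite{Sz} states that $|v|\leq\sqrt2\,\mathbb E|v\cdot\theta|$. As $h_K(\theta)=1$, \eqref{width} gives $\sum_j|v_j|\leq2\sqrt2$. The square with vertices $\pm e_1,\pm e_2$ attains this value, so
\[
\Z(K)=2\sqrt2\quad\text{for all }d\geq2.
\]
By comparison, $A_d\W(K)=\sqrt{2\pi}\,\mathbb E\|g\|_\infty\asymp\sqrt{\log d}$, where $g$ is a standard Gaussian vector.

\emph{An intersection of two cubes.} By Kashin's theorem \cite{Kas}, there is an orthogonal matrix $O$ such that $\|v\|_1+\|Ov\|_1\geq c\sqrt d\,|v|$ for all $v$. Let
\[
K=\{\xi:\|\xi\|_\infty\leq1,\ \|O\xi\|_\infty\leq1\}.
\]
Summing \eqref{width} over the vectors $e_i$ and $O^{T}e_i$ gives $\Z(K)\leq4\sqrt d/c$. Vaaler's theorem \cite{Va} states that every $d$-dimensional central section of $[-1,1]^{2d}$ has volume at least $2^d$. Applied to the subspace $\{(\xi,O\xi)\}$, it gives $m_d(K)\geq2^{d/2}$. By Urysohn's inequality, $\W(K)\geq2(m_d(K)/\omega_d)^{1/d}\geq c\sqrt d$. Therefore
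\[
\Z(K)\leq C\,\W(K).
\]
In view of \eqref{compare}, this gain over \eqref{JMVbound} is of the largest possible order.

\subsection{The sampling constant}\label{constsec}
The following example is of the type used in \cite{Kov}. Assume \eqref{normal}, let $R\geq\sigma$, and put
\[
E=\{x:\dist(x_1,R\mathbb Z)\leq C_3\rho R\},\qquad\mu=\frac{\omega_{d-1}}{\omega_d\,\rho}\,m_d|_E.
\]
Then \eqref{upper} holds. If $C_3\rho\leq\frac14$, every ball of radius $R$ has $\mu$-measure at least $cC_3R^d$. So \eqref{lower} holds for a suitable $C_3$ and all small $\rho$. With $n=\lfloor R/\sigma\rfloor$, the function $f(x)=\sin^n(\pi x_1/R)$ belongs to $\PW_\infty(K)$ and has $\|f\|_\infty=1$, while
\[
\|f\|_{L^\infty(\mu)}\leq(\pi C_3\rho)^n\leq\rho^{cR}.
\]
Thus for $p=\infty$ the constant in \eqref{explicit} must be at least $\rho^{-cR}$.

\appendix

\section{The proof of Lemma \ref{factor}}

Choose $t_0\in J$ with $|g(t_0)|\geq e^{-N}$, and write $D_r=\{|\zeta-t_0|<rR\}$. On $\overline{D_{40}}$ we have $|g|\leq e^{80\pi\sigma R}$. Let $z_1,\dots,z_n$ be the zeros of $g$ in $D_{20}$, listed with multiplicity. Jensen's formula gives $n\log2\leq80\pi\sigma R+N$, so $n\leq CN$.

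The entire function $g(\zeta)\prod_jR/(\zeta-z_j)$ has no zeros in $D_{20}$, and we write it there as $e^H$. Its modulus is at most $e^{80\pi\sigma R}$ on $\partial D_{40}$, hence in $D_{40}$, and is at least $20^{-n}e^{-N}$ at $t_0$. So $80\pi\sigma R-\Re H$ is a non-negative harmonic function in $D_{20}$ whose value at $t_0$ is at most $CN$. Harnack's inequality gives $|\Re H|\leq CN$ in $D_{10}$. The interior estimates for harmonic functions then give $R|H'|+R^2|H''|\leq CN$ in $D_8\supset\{|\zeta|\leq4R\}$.

Finally, let $k=CN\geq\max(n,1)$. The mean of $|(t-z)/R|^{-1/2}$ over $J$ is bounded by an absolute constant, uniformly in $z\in\C$. By H\"older's inequality,
\[
\frac1{6R}\int_J|g|^{-1/(2k)}\,dt\leq C\prod_{j=1}^n\Bigl(\frac1{6R}\int_J\Bigl|\frac{t-z_j}R\Bigr|^{-1/2}dt\Bigr)^{1/k}\leq C.
\]
This is the last assertion of the lemma.\qed

\end{document}
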